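\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\mathrm{e}}
\def\d{{\rm d}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\fin{f^{\rm in}}
\def\Nin{N^{\rm in}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Aizenman--Bak equation with size-dependent diffusion]{Exponential convergence to equilibrium for the Aizenman--Bak equation with size-dependent diffusion in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential convergence to equilibrium for the Aizenman--Bak coagulation-fragmentation equation with size-dependent diffusion in a bounded domain.
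This was known only in dimension one and for non-degenerate diffusion.
In dimension $d\leq3$ our result covers all data of finite entropy, and diffusivities that may vanish like the inverse of the size.
It rests on a joint creation of size moments and of spatial integrability, driven by the unbounded fragmentation rate.
In higher dimension the convergence is exponential for non-degenerate diffusion or for bounded data, and it fails to be uniform in general.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the long time behavior of the \emph{Aizenman--Bak equation with diffusion}
\begin{equation}\label{eq:AB}
\left\{\begin{array}{lll}
\partial_tf-a(y)\Delta_xf=Q(f),&\qquad&t>0,\ x\in\Omega,\ y>0,\vspace{1mm}\\
\partial_\nu f=0,&&t>0,\ x\in\partial\Omega,\ y>0,\vspace{1mm}\\
f(0,x,y)=\fin(x,y),&&x\in\Omega,\ y>0.
\end{array}\right.
\end{equation}
It is a basic model of reversible polymerization~\cite{AB,BLL}.
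Here $f(t,x,y)\geq0$ is the density of polymers of size $y$ at position $x$.
Polymers diffuse at a rate $a(y)$, any two of them merge at a constant rate, and each one breaks at a constant rate per unit length.
Denote the number density, the mass density and the diffusion-weighted mass density by
\[M=\int_0^\infty f\,\d y,\qquad N=\int_0^\infty yf\,\d y,\qquad P=\int_0^\infty y\,a(y)f\,\d y.\]
The reaction operator acts on the size variable only, and reads
\[Q(f)(y)=f*f(y)+2\int_y^\infty f(y')\,\d y'-(2M+y)f(y),\]
where $f*g(y)=\int_0^yf(y')g(y-y')\,\d y'$.
In particular the total fragmentation rate of a polymer is its size $y$, which is unbounded.
With the abbreviations $f'=f(y')$ and $f''=f(y+y')$, we have for bounded $\chi$
\begin{equation}\label{eq:weak}
\int_0^\infty Q(f)\chi\,\d y=\int_0^\infty\!\!\int_0^\infty(ff'-f'')\,\widetilde\chi\,\d y\,\d y',
\quad \widetilde\chi:=\chi(y+y')-\chi(y)-\chi(y').
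\end{equation}

\medskip

We work under the following hypotheses.
\begin{itemize}
\item[\bf (H$\Omega$)] The set $\Omega\subset\R^d$ is smooth, bounded, open and connected. After a dilation we may and do assume that $|\Omega|=1$.
\smallskip
\item[\bf (H$a$)] The diffusivity $a$ is measurable, and there are $a_*,a^*>0$ such that
\[\forall y>0,\qquad\frac{a_*}{1+y}\leq a(y)\leq a^*\Big(1+\frac1y\Big).\]
\item[\bf (H$f$)] The datum $\fin$ is nonnegative and nonzero, and $(1+y+|\log\fin|)\fin$ is integrable on $\Omega\times(0,\infty)$.
\end{itemize}
Hypothesis~{\bf (H$a$)} includes the power laws $a(y)=y^{-\alpha}$ with $0\leq\alpha\leq1$, among them the Stokes--Einstein law $\alpha=1/3$.

We write $\overline h=\int_\Omega h\,\d x$, we let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$, and $\iint$ without further indication is the integral over $\Omega\times(0,\infty)$.
Define $m>0$ by $m^2=\iint y\fin$.
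The equilibrium with the same total mass, and the relative entropy with respect to it, are
\[f_\infty(y)=\e^{-y/m},\qquad H(f)=\iint\theta(f,f_\infty),\qquad\text{where}\quad\theta(p,q)=p\log\frac pq-p+q.\]

\medskip

In the spatially homogeneous case, Aizenman and Bak~\cite{AB} proved that $H$ decays exponentially, by means of an inequality between the entropy and its dissipation.
With diffusion, Lauren\c cot and Mischler~\cite{LM} constructed weak solutions for a large class of kernels and studied their long time behavior by compactness, hence without a rate.
The first rates are due to Carrillo, Desvillettes and Fellner~\cite{CDF}.
They obtained exponential convergence for~\eqref{eq:AB} in two situations: when $a$ is constant, so that $N$ solves the heat equation, and when $d=1$ and $a$ lies between two positive constants.
Desvillettes and Fellner~\cite{DF10} then allowed $a$ to vanish like $1/y$, still for $d=1$, and proved a decay faster than any polynomial.
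For size-dependent diffusion these results rely on pointwise bounds in $x$ for $M$, which come from one-dimensional estimates.
Other work in higher dimension deals with the fast reaction limit~\cite{CDF2}, with numerical simulation~\cite{Filbet}, and with mass conservation and regularity for related models~\cite{Bouton,Breden,CanDF,CanDF2,Shindin}.

To our knowledge two questions have remained open since~\cite{CDF,DF10}.
Is the convergence exponential for size-dependent diffusion when $d\geq2$?
Is it exponential for degenerate diffusion, even when $d=1$?
We answer both in the affirmative.

\medskip

Let $\e^{t\Delta}$ be the Neumann heat semigroup on $L^1(\Omega)$, and set $S_th(\cdot,y)=\e^{ta(y)\Delta}h(\cdot,y)$.
A \emph{solution} of~\eqref{eq:AB} is a nonnegative $f\in C([0,\infty);L^1(\Omega\times(0,\infty)))$ with the three properties below.
\begin{itemize}
\item[(S1)] For all $T>0$ we have $M\in L^2((0,T)\times\Omega)$ and $N\in L^\infty(0,T;L^1(\Omega))$, so that $Q(f)$ is integrable, and
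\[f(t)=S_t\fin+\int_0^tS_{t-s}Q(f(s))\,\d s,\qquad t\geq0.\]
\item[(S2)] The mass is locally conserved: for all $t\geq0$ and $\zeta\in C^2(\overline\Omega)$ with $\partial_\nu\zeta=0$,
\[\int_\Omega N(t)\zeta=\int_\Omega\Nin\zeta+\int_0^t\!\!\int_\Omega P\,\Delta\zeta.\]
\item[(S3)] The product $NP$ is integrable on $(s,t)\times\Omega$ whenever $0<s<t$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{th:main}
Assume {\bf (H$\Omega$-H$a$-H$f$)} and one of the conditions
\begin{enumerate}
\item[(i)] $d\leq3$,
\item[(ii)] $\inf a>0$,
\item[(iii)] $\fin$ and $\Nin$ are bounded.
\end{enumerate}
Then~\eqref{eq:AB} has a solution, and there are $C,\lambda>0$ such that every solution satisfies
\[\forall t\geq0,\qquad H(f(t))+\iint(1+y)\,|f(t)-f_\infty|\leq C\e^{-\lambda t}.\]
Under (i) or (ii), $\lambda$ depends only on $\Omega$, $a$ and $m$, and $C$ depends in addition on an upper bound for $H(\fin)$.
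Under (iii), both constants depend only on $\Omega$, $a$, $m$ and the bounds on $\fin$ and $\Nin$.
\end{theorem}

\noindent A few remarks help to situate this statement.
\begin{enumerate}
\item Case (ii) extends the $L^1$ convergence of~\cite{CDF} to every dimension.
Case (i) allows the same degeneracy at large sizes as~\cite{DF10}, in all physical dimensions and with an exponential rate.
Unlike~\cite{DF10} we limit the growth of $a$, and we do not study the stronger norms which are available when $d=1$.
\item The restriction in (i) is sharp.
If $d\geq4$ and $a(y)$ is comparable to $1/(1+y)$, no rate of convergence can depend on the datum only through its mass and its entropy (Theorem~\ref{th:sharp}).
We do not know whether each individual solution with unbounded datum converges exponentially in that case.
\item Uniqueness is neither claimed nor used.
Property (S2) is the usual selection of mass-conserving solutions.
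Property (S3) follows from (S1) and (S2) in cases (ii) and (iii), by Lemma~\ref{lm:potential}.
\item The proof needs no pointwise bound on $M$, from above or from below.
The upper bound is replaced by a Hardy inequality with weight $N$.
The lower bound is replaced by an argument on a time interval, in which the diffusion carries the large values of $f$ to places where they coagulate.
\end{enumerate}

\medskip

Section~\ref{sec:Cauchy} contains the regularizing estimates, chiefly Proposition~\ref{prop:reg}, and the construction of solutions.
Section~\ref{sec:asymptotic} establishes the exponential convergence.
Section~\ref{sec:dimension} shows what goes wrong from dimension four on.

\section{The Cauchy problem}\label{sec:Cauchy}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\Omega$, $a_*$, $a^*$, on $m$ (locally uniformly in $m>0$), and on $\inf a$ when this number is assumed to be positive.

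\subsection{Setting and first estimates}

The kernel of $\e^{\sigma\Delta}$ is at most $C(1+\sigma^{-d/2})$.
It converges uniformly and exponentially fast to $1$ as $\sigma\to\infty$, and it has a positive lower bound on $\sigma\geq\sigma_0$ for each $\sigma_0>0$.

We use two standard inequalities for a mild solution $u$ of $\partial_tu-\alpha\Delta u=q$, with $\alpha>0$, Neumann conditions, and integrable $u(s)$ and $q$.
Both follow from the chain rule after smoothing $u(s)$ and $q$.
The first is Kato's inequality: for $K\in\R$,
\begin{equation}\label{eq:Kato}
(u(t)-K)_+\leq\e^{\alpha(t-s)\Delta}(u(s)-K)_++\int_s^t\e^{\alpha(t-\tau)\Delta}\big(q\,\mathbf1_{u>K}\big)\,\d\tau.
\end{equation}
For the second, let $T_k(p)=\min(\max(p,\e^{-k}),\e^k)$ and $\beta_k(p)=\int_0^p\log T_k$. Then
\begin{equation}\label{eq:chain}
\int_\Omega\beta_k(u(t))+4\alpha\int_s^t\!\!\int_\Omega\big|\nabla\sqrt{T_k(u)}\big|^2\leq\int_\Omega\beta_k(u(s))+\int_s^t\!\!\int_\Omega q\log T_k(u).
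\end{equation}

For $n\in(0,\infty]$, an \emph{$n$-solution} is a nonnegative function that vanishes for $y>n$ and satisfies (S1) with $Q$ replaced by $\mathbf1_{y<n}Q$.
Solutions are $\infty$-solutions.
Since $\int Q(f)\,\d y=N-M^2$, an $n$-solution satisfies
\begin{equation}\label{eq:number}
\frac{\d}{\d t}\overline M+\int_\Omega M^2\leq\overline N.
\end{equation}
If $\overline N\leq m^2$, then $\overline M{}'\leq m^2-\overline M{}^2$. As $P\leq a^*(M+N)$, it follows that
\begin{equation}\label{eq:Pbar}
\overline P(t)\leq a^*\big(m^2+m+\min(\overline M(0),1/t)\big).
\end{equation}

The next lemma controls the large values of $f$; estimates of this type appear in~\cite{LM}.
It involves the function
\[\Phi(p):=\int_2^\infty(p-K)_+\frac{\d K}{K}=\theta(p,2)\,\mathbf1_{p>2}.\]

\begin{lemma}\label{lm:level}
Let $f$ be an $n$-solution, and let $\varphi=(f-K)_+$ with $K\geq2$, or $\varphi=\Phi(f)$. For $0\leq s\leq t$,
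\begin{gather}
\varphi(t)\leq S_{t-s}\varphi(s)+\int_s^tS_{t-\tau}(f*\varphi)(\tau)\,\d\tau,\label{eq:level1}\\
\iint\varphi(t)+\int_s^t\!\!\iint(M+y)\varphi\leq\iint\varphi(s).\label{eq:level2}
\end{gather}
In particular $f\leq\max(2,\sup\fin)$.
\end{lemma}

\begin{proof}
Let $\varphi=(f-K)_+$.
We have $f*f\leq KM+f*\varphi$ and $2\int_y^\infty f\leq KM$.
On $\{f>K\}$ we also have $f=K+\varphi$, so
\[\mathbf1_{f>K}\,Q(f)\leq f*\varphi-(2M+y)\varphi.\]
Insert this in~\eqref{eq:Kato}.
Dropping the last term gives~\eqref{eq:level1}.
Integrating in $(x,y)$ and using $\int f*\varphi\,\d y=M\int\varphi\,\d y$ gives~\eqref{eq:level2}.
The case of $\Phi(f)$ follows by integration against $\d K/K$.
\end{proof}

We also need an elementary comparison principle.

\begin{lemma}\label{lm:ODE}
Let $p>1$, $\gamma>0$ and $0\leq h\in L^1(s,t)$. If a measurable function $Y:[s,t]\to[0,\infty)$ satisfies
$Y(t_2)+\gamma\int_{t_1}^{t_2}Y^p\leq Y(t_1)+\int_{t_1}^{t_2}h$ for all $s\leq t_1\leq t_2\leq t$, then
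\[Y(t)\leq\big(\gamma(p-1)(t-s)\big)^{-1/(p-1)}+\int_s^th.\]
\end{lemma}

\begin{proof}
The function $V(\tau)=Y(\tau)-\int_s^\tau h$ is nonincreasing, and $V'\leq-\gamma V_+^p$ almost everywhere.
If $V(t)>0$, then $V^{1-p}$ is nondecreasing with derivative at least $\gamma(p-1)$ almost everywhere. Hence $V(t)^{1-p}\geq\gamma(p-1)(t-s)$.
\end{proof}

\subsection{The potential of the mass}

Let $f$ be a solution.
By (S2) we have $\overline N(t)=m^2$, so $N\in C([0,\infty);L^1(\Omega))$ by Scheff\'e's lemma.
The operator $\cG h=\int_0^\infty(\e^{\sigma\Delta}h-\overline h)\,\d\sigma$ is bounded on $L^1(\Omega)$ and on $L^\infty(\Omega)$.
It satisfies $-\Delta\cG h=h-\overline h$, and $\cG h\geq-C\overline h$ when $h\geq0$.
Set $w=\cG N$.
Then $\|w\|_1\leq C$ and $w\geq-C$.
Taking $\zeta=\cG\eta$ in (S2), with $\eta$ smooth, we find
\begin{equation}\label{eq:w}
w(t)=w(s)+\int_s^t\big(\overline P-P\big)(\tau)\,\d\tau\qquad\text{in }L^1(\Omega).
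\end{equation}

Put $\cE(t)=\|\nabla w(t)\|_2^2$ and $W(t)=\|w(t)\|_\infty$.
Let $\Lambda(t)$ be the smallest $\Lambda\geq1$ for which the Hardy inequality
\begin{equation}\label{eq:Hardy}
\forall v\in H^1(\Omega),\qquad\int_\Omega N(t)\,v^2\leq\Lambda\|v\|_{H^1}^2
\end{equation}
holds.
All three quantities may be infinite.
By Fatou's lemma it is enough to test~\eqref{eq:Hardy} on $C^1(\overline\Omega)$, so $\Lambda$ is lower semicontinuous.

In the following lemma, (a) is a form of the duality estimate of~\cite{PS,CanDF}, and the proof of (b) is the classical derivation of a Hardy inequality from a positive supersolution, see for instance~\cite{Ancona}.

\begin{lemma}\label{lm:potential}
If $f$ satisfies {\rm(S1)} and {\rm(S2)}, then for $0\leq s\leq t$:
\begin{enumerate}
\item[(a)] $\cE(t)+2\int_s^t\!\int_\Omega NP\leq\cE(s)+2m^2\int_s^t\overline P$;
\item[(b)] $\cE(t)\leq m^2W(t)$ and $\Lambda(t)\leq C(1+W(t))$;
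\item[(c)] if $\inf a>0$ and $t>0$, then $W(t)\leq C(1+t^{-d/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma>0$ write $h_\sigma=\e^{\sigma\Delta}h$.
The function $w_\sigma$ is smooth in $x$, absolutely continuous in $t$, and satisfies the Neumann condition together with
\[-\Delta w_\sigma=N_\sigma-m^2,\qquad\partial_tw_\sigma=\overline P-P_\sigma.\]
Moreover $\|\nabla w_\sigma\|_2^2$ increases to $\cE$ as $\sigma\downarrow0$.

(a) We have $\frac{\d}{\d t}\|\nabla w_\sigma\|_2^2=2m^2\overline P-2\int_\Omega N_\sigma P_\sigma$.
Integrate in time and apply Fatou's lemma.

(b) First, $\|\nabla w_\sigma\|_2^2=\int_\Omega w_\sigma N_\sigma\leq m^2W$.
Next, suppose that $W<\infty$ and let $z=w_\sigma+2(1+W)$, which lies between $1+W$ and $3(1+W)$.
For $v\in C^1(\overline\Omega)$,
\[\int_\Omega(N_\sigma-m^2)\frac{v^2}{z}=\int_\Omega\Big(2\frac vz\,\nabla v\cdot\nabla z-\frac{v^2}{z^2}|\nabla z|^2\Big)\leq\int_\Omega|\nabla v|^2.\]
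Therefore $\int_\Omega N_\sigma v^2\leq3(1+W)\|\nabla v\|_2^2+3m^2\|v\|_2^2$, and we let $\sigma\to0$.

(c) Let $a_0=\inf a$. Since $P\geq a_0N$,
\[\partial_tw_\sigma-a_0\Delta w_\sigma=\overline P-P_\sigma+a_0(N_\sigma-m^2)\leq\overline P.\]
Hence $w(t)\leq\e^{a_0(t-s)\Delta}w(s)+\int_s^t\overline P$.
Choose $s=t-\min(t/2,1)$, and use $\|w(s)\|_1\leq C$, the bound~\eqref{eq:Pbar} and $w\geq-C$.
\end{proof}

\subsection{Creation of moments}

An unbounded fragmentation rate is known to create size moments.
This is used in~\cite{EMR,CDF,Breden} for coagulation-fragmentation, and in~\cite{BG} to obtain a spectral gap for growth-fragmentation.
In our setting the coagulation term contains products of densities, whose integrals over $\Omega$ are not controlled by the moments.
As in~\cite{CanDF,CanDF2}, we choose the weight so that the only such product is $NP$.

Let $b\in C^1([0,\infty))$ be concave, with $b(0)=0$ and $0\leq b'(y)\leq1/(1+y)$, and let $\chi(y)=y\,b(y)$.
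By concavity, $0\leq\widetilde\chi\leq yy'(b'(y)+b'(y'))$.
Together with {\bf (H$a$)} and a direct computation, this gives
\begin{equation}\label{eq:weight}
\int_0^\infty\!\!\int_0^\infty ff'\widetilde\chi\leq\frac2{a_*}NP,\qquad
\int_0^\infty\!\!\int_0^\infty f''\widetilde\chi=\int_0^\infty\psi f\,\d y,
\end{equation}
where $\psi(y)=\int_0^yz^2b'(z)\,\d z$.
We will estimate
\[X(t):=\iint y\log(1+y)f(t).\]

\begin{lemma}\label{lm:moment}
Every solution satisfies, for $0<s<t\leq s+1$,
\begin{gather}
X(t)\leq C\Big(\frac1{t-s}+\int_s^t\!\!\int_\Omega NP\Big),\label{eq:X1}\\
X(t)+\frac16\int_s^t\!\!\iint y^2f\leq X(s)+\frac2{a_*}\int_s^t\!\!\int_\Omega NP+m^2(t-s).\label{eq:X2}
\end{gather}
\end{lemma}

\begin{proof}
For $R\geq1$ define $b_R$ by $b_R(0)=0$ and $b_R'(y)=\frac{R}{(1+y)(R+y)}$, and let $\chi_R$, $\psi_R$ be the associated functions.
The difference $\chi_R(y)-b_R(\infty)y$ is bounded and the total mass is constant.
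So $X_R=\iint\chi_Rf$ is finite, and~\eqref{eq:weak} and~\eqref{eq:weight} yield
\begin{equation}\label{eq:XR}
X_R(t)+\int_s^t\!\!\iint\psi_Rf\leq X_R(s)+\frac2{a_*}\int_s^t\!\!\int_\Omega NP.
\end{equation}
With $r=\min(y,R)$ we have $b_R(y)\leq1+\log(1+r)$.
Integrating $z^2b_R'(z)$ over $(y/2,y)$ shows that $\psi_R(y)\geq yr/16$ for $y\geq2$.
Thus $y\,b_R^2\leq C(y+\psi_R)$, and by the Cauchy--Schwarz inequality
\[X_R^2\leq m^2\iint y\,b_R^2f\leq C\Big(1+\iint\psi_Rf\Big).\]
Lemma~\ref{lm:ODE} with $p=2$ now bounds $X_R(t)$ by the right-hand side of~\eqref{eq:X1}.
As $R\to\infty$, $b_R$ increases to $\log(1+y)$ and $\psi_R$ increases to $\int_0^y\frac{z^2}{1+z}\,\d z\geq\frac16(y^2-y)$.
Both claims follow by monotone convergence.
\end{proof}

The term $NP$ is a source in~\eqref{eq:X2} and a sink in Lemma~\ref{lm:potential}(a).
When $d\leq3$, a combination of the two inequalities has a superlinear dissipation, and this gives bounds that do not depend on the datum.

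\begin{proposition}\label{prop:reg}
Assume that $d\leq3$ or that $\inf a>0$. Every solution satisfies
\[\forall t>0,\qquad X(t)+\int_t^{t+1}\!\!\!\int_\Omega NP+\int_t^{t+1}\Lambda\leq C\big(1+t^{-2}+t^{-d/2}\big).\]
\end{proposition}

\begin{proof}
If $\inf a>0$, the bounds on $\Lambda$ and $NP$ follow from Lemma~\ref{lm:potential} and~\eqref{eq:Pbar}.
The bound on $X$ is then~\eqref{eq:X1} with $s=t-\min(t/2,1)$.

Assume now that $d\leq3$, and define
\[Y=\cE+\frac{a_*}2X,\qquad Z=\int_\Omega NP+\iint y^2f.\]
By (S3) and Lemma~\ref{lm:moment}, $Z$ is locally integrable on $(0,\infty)$.
Add $a_*/2$ times~\eqref{eq:X2} to Lemma~\ref{lm:potential}(a) and use~\eqref{eq:Pbar}. For $0<s<t\leq s+1$ we get
\begin{equation}\label{eq:YZ}
Y(t)+c\int_s^tZ\leq Y(s)+C\int_s^t\Big(1+\frac1\tau\Big)\d\tau.
\end{equation}
The Cauchy--Schwarz inequality in $y$ gives
\[N^2\leq\int_0^\infty\frac{yf}{1+y}\,\d y\int_0^\infty y(1+y)f\,\d y\leq\frac P{a_*}\Big(N+\int_0^\infty y^2f\,\d y\Big).\]
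Multiplying by $N$ and taking square roots, we deduce that
\[\|N\|_{3/2}^{3/2}\leq C(1+Z).\]
Because $H^1(\Omega)\subset L^6(\Omega)$, we have
\[\Lambda\leq C(1+\|N\|_{3/2}),\qquad\cE\leq C\|N\|_{6/5}^2\leq C\|N\|_1\|N\|_{3/2}.\]
Also $X^2\leq m^2\iint y^2f$, since $\log^2(1+y)\leq y$.
Altogether,
\[\Lambda+Y^{3/2}\leq C(1+Z).\]
So $Y$ is finite almost everywhere, and then at every positive time by~\eqref{eq:YZ}.
Lemma~\ref{lm:ODE} with $p=3/2$ and $s=t-\min(t/2,1)$ gives $Y(t)\leq C(1+t^{-2})$.
By~\eqref{eq:YZ}, the same bound holds for $\int_t^{t+1}Z$.
\end{proof}

\subsection{Existence of solutions}

The compactness argument is a simple instance of the method of~\cite{LM}.
We include it because we need (S2) and (S3) in the limit.

\begin{lemma}\label{lm:compact}
Let $n_j\in(0,\infty]$ tend to $\infty$.
Let $f_j$ be $n_j$-solutions with $\overline{N_j}\leq m^2$, whose data satisfy $\fin_j\leq\fin$ and $\fin_j\to\fin$ in $L^1$.
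Then there are a subsequence and an $\infty$-solution $f$ with datum $\fin$ such that $f_j(t)\rightharpoonup f(t)$ weakly in $L^1$ for each $t$, and
\begin{equation}\label{eq:averages}
\int_0^\infty\chi f_j\,\d y\to\int_0^\infty\chi f\,\d y\qquad\text{in }L^1((0,T)\times\Omega)
\end{equation}
for all $T>0$ and all bounded measurable $\chi=\chi(y)$.
\end{lemma}

\begin{proof}
Fix $T$.
By~\eqref{eq:number}, $M_j$ is bounded in $L^2((0,T)\times\Omega)$, so $q_j=\mathbf1_{y<n_j}Q(f_j)$ is bounded in $L^1$.
For $K\geq2$ let $\varphi_j=(f_j-K)_+$ and $\omega(K)=\iint(\fin-K)_+$, which tends to $0$ as $K\to\infty$.
By~\eqref{eq:level2}, both $\iint\varphi_j(t)$ and $\int_0^T\!\iint M_j\varphi_j$ are at most $\omega(K)$.
Hence $(f_j)$ is uniformly integrable, and it is tight thanks to the mass bound.
For $y\leq R$,
\[|q_j|\leq\big[(3K+2)M_j+RK\big]+\big[f_j*\varphi_j+(2M_j+R)\varphi_j\big].\]
The first bracket is bounded in $L^2$ and the second has $L^1$ norm at most $(3+RT)\omega(K)$.
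So $(q_j)$ is uniformly integrable on $\{y\leq R\}$.
By the Dunford--Pettis theorem we may assume that $f_j\rightharpoonup f$ in $L^1$, and that $q_j\rightharpoonup q$ in $L^1(\{y\leq R\})$ for every $R$.

The map sending $(u(0),q)$ to the mild solution $u$ of the Neumann heat equation is compact from $L^1(\Omega)\times L^1((0,T)\times\Omega)$ to $L^1((0,T)\times\Omega)$, see~\cite{BHV}.
By a time rescaling, the images of the unit ball remain in a single compact set when the diffusivity ranges over a compact subset of $(0,\infty)$.
If $\chi$ has compact support in $(0,\infty)$, the functions $\int\chi f_j\,\d y$ belong to a fixed multiple of the closed absolutely convex hull of this set, which is compact.
This proves~\eqref{eq:averages} for such $\chi$. The general case follows by uniform integrability and tightness.

Along a further subsequence, $f_j(t,x,\cdot)\,\d y$ therefore converges narrowly on $[0,\infty)$ to $f(t,x,\cdot)\,\d y$ for almost every $(t,x)$, and so do the product measures.
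For $\chi\in C_c([0,\infty))$, \eqref{eq:weak} then shows that $\int\chi q_j\,\d y\to\int\chi Q(f)\,\d y$ almost everywhere.
Vitali's theorem gives $q=Q(f)$.
The integrability conditions of (S1) hold by Fatou's lemma.
Finally we pass to the weak limit in the Duhamel formula on $\{y\leq R\}$, at each fixed time, and use tightness to let $R\to\infty$.
A diagonal argument takes care of $T$.
\end{proof}

\begin{proposition}\label{prop:existence}
A solution exists if $\Nin$ is bounded, if $d\leq3$, or if $\inf a>0$.
\end{proposition}

\begin{proof}
{\bf Step 1:} \emph{Bounded $\Nin$.}
Let $\fin_n=\min(\fin,n)\mathbf1_{y<n}$.
The map $\mathbf1_{y<n}Q$ is locally Lipschitz on $L^\infty(\Omega\times(0,n))$.
On bounded sets of nonnegative functions it becomes nonnegative after adding a large multiple of the identity.
The contraction principle thus gives a bounded $n$-solution $f_n$ with datum $\fin_n$ on a short time interval, and Lemma~\ref{lm:level} shows that it is global.
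It satisfies, with Neumann conditions and in the weak sense,
\begin{equation}\label{eq:Nn}
\partial_tN_n-\Delta P_n=-V_n,\qquad V_n=\int\!\!\int_{y+y'>n}(y+y')f_nf_n'\,\d y\,\d y'\geq0.
\end{equation}
In particular $\overline{N_n}\leq m^2$.
The function $z(t)=\int_0^tP_n$ has a bounded Neumann Laplacian, and $N_n(t)-\Delta z(t)\leq\Nin$.
Multiply this by $P_n=\partial_tz$ and integrate. By~\eqref{eq:Pbar},
\[\int_0^T\!\!\int_\Omega N_nP_n+\frac12\|\nabla z(T)\|_2^2\leq\|\Nin\|_\infty\int_0^T\overline{P_n}\leq C_T,\]
where $C_T$ does not depend on $n$.

Choose a concave, increasing and unbounded $C^1$ function $B$, with $B(0)=0$ and $B'\leq1$, which grows so slowly that $b(y)=B(\log(1+y))$ satisfies $\iint y\,b\fin<\infty$.
By~\eqref{eq:weight}, for $t\leq T$,
\[\iint y\,b\,f_n(t)+b(n)\int_0^t\!\!\int_\Omega V_n\leq\iint y\,b\,\fin+\frac2{a_*}C_T.\]
So $V_n\to0$ in $L^1((0,T)\times\Omega)$, and the mass carried by large sizes is uniformly small.
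Along the subsequence of Lemma~\ref{lm:compact}, it follows that $N_n(t)\rightharpoonup N(t)$ for each $t$, and that $N_n\to N$ and $P_n\to P$ in $L^1((0,T)\times\Omega)$.
We obtain (S2) from~\eqref{eq:Nn}, and (S3) from Fatou's lemma.

\smallskip
\noindent{\bf Step 2:} \emph{General data, with $d\leq3$ or $\inf a>0$.}
Step 1 provides a solution $f_j$ with datum $\min(\fin,j)\mathbf1_{y<j}$, and the masses increase to $m^2$.
Apply Lemma~\ref{lm:compact} with $n_j=\infty$.
Proposition~\ref{prop:reg} bounds $X_j(t)$ and $\int_t^{t+1}\!\int_\Omega N_jP_j$, uniformly for large $j$ and for $t$ away from $0$.
Hence $N_j(t)\rightharpoonup N(t)$ for each $t>0$, and $N_j\to N$, $P_j\to P$ in $L^1((s,T)\times\Omega)$ for $s>0$.
By~\eqref{eq:Pbar}, $\int_0^s\overline{P_j}\to0$ as $s\to0$ uniformly in $j$.
Properties (S2) and (S3) follow as before.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotic}

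\subsection{The entropy and its dissipation}

Since $\theta(p,q)\geq(\sqrt p-\sqrt q)^2$, we have $\iint(\sqrt f-\sqrt{f_\infty})^2\leq H(f)$.
If $f$ has mass $m^2$, then $\iint y|f-f_\infty|=2\iint y(f_\infty-f)_+$, and $(f_\infty-f)_+\leq2\sqrt{f_\infty}\,|\sqrt f-\sqrt{f_\infty}|$.
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:Pinsker}
\iint(1+y)|f-f_\infty|\leq C\big(H(f)^{1/2}+H(f)\big),
\end{equation}
so that it suffices to estimate $H$.
Its dissipation is
\[D=4\iint a(y)\big|\nabla_x\sqrt f\big|^2+\int_\Omega I,\qquad
I(x)=\int_0^\infty\!\!\int_0^\infty(ff'-f'')\log\frac{ff'}{f''}\,\d y\,\d y'.\]
The entropy inequality was not included in the definition of a solution, so we prove it.
The truncation of the logarithm is in the spirit of Lu's argument for the Boltzmann equation~\cite{Lu}.

\begin{lemma}\label{lm:H}
Every solution satisfies $H(f(t))+\int_s^tD\leq H(f(s))$ for $0\leq s\leq t$.
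\end{lemma}

\begin{proof}
Conservation of mass gives $H=\iint(f\log f-f)+2m$.
From $\theta(f,\e^{-y/\sqrt N})\geq0$ we get $f\log_-f\leq yf/\sqrt N+\e^{-y/\sqrt N}$, and so $\int f\log_-f\,\d y\leq2\sqrt N$.
By monotone convergence, applied separately to the positive and negative parts of $\log T_k$, we have $\iint\beta_k(f(t))\to H(f(t))-2m$ for each $t$.

Apply~\eqref{eq:chain} for almost every $y$ and integrate in $y$.
Let $\ell,\ell',\ell''$ be the values of $\log T_k$ at $f,f',f''$.
By~\eqref{eq:weak}, the source term is minus the integral of
\[A_k=(ff'-f'')(\ell+\ell'-\ell''),\]
which converges pointwise to the integrand of $I$.
We claim that
\begin{equation}\label{eq:minorant}
A_k\geq-ff'(\log_-f+\log_-f')-f''(\log_+f+\log_+f').
\end{equation}

Suppose first that $ff'\geq f''$.
If $\max(f,f')\geq\e^k$ or $f''\leq\e^{-k}$, then $\ell''\leq\max(\ell,\ell')$, and so $\ell''-\ell-\ell'\leq\log_-f+\log_-f'$.
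Otherwise $\ell+\ell'\geq\log(ff')\geq\ell''$.
Suppose next that $ff'<f''$.
If $\min(f,f')\leq\e^{-k}$ or $f''\geq\e^k$, then $\ell''\geq\min(\ell,\ell')$, and so $\ell+\ell'-\ell''\leq\log_+f+\log_+f'$.
Otherwise $\ell+\ell'\leq\log(ff')\leq\ell''$.
This proves~\eqref{eq:minorant}.

The integral in $(y,y')$ of the right-hand side of~\eqref{eq:minorant} is at least $-4M\sqrt N-2M^2$, which is integrable on $(s,t)\times\Omega$.
We conclude by Fatou's lemma and the lower semicontinuity of the Dirichlet integral.
\end{proof}

The following is the inequality of Aizenman and Bak~\cite{AB}, see also~\cite{CDF}, in the form that suits us.

\begin{lemma}\label{lm:AB}
If $f=f(y)\geq0$ is nonzero and $(1+y+|\log f|)f$ is integrable, then
\[M\int_0^\infty\theta\big(f,\e^{-y/M}\big)\,\d y+\big(\sqrt N-M\big)^2\leq I.\]
\end{lemma}

\begin{proof}
The integrand of $I$ equals $\theta(f'',ff')+\theta(ff',f'')$, and $\theta$ is convex and homogeneous of degree one.
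By Jensen's inequality, the first term contributes at least $\theta(N,M^2)\geq(\sqrt N-M)^2$.
Let $G(y)=\int_y^\infty f$.
Jensen's inequality in $y'$ shows that the second term contributes at least
\[\int_0^\infty\theta(Mf,G)\,\d y=M\int_0^\infty f\log f\,\d y+M\int_0^\infty f\log\frac MG\,\d y-M^2+N.\]
Since $G'=-f$, we have $\int f\log(M/G)\,\d y=M$.
What remains is $M\int f\log f\,\d y+N=M\int\theta(f,\e^{-y/M})\,\d y$.
\end{proof}

\subsection{Two functional inequalities}

In this subsection $f=f(x,y)\geq0$ is a fixed function with mass $m^2$ and finite entropy, and $\Lambda\geq1$ is a constant for which~\eqref{eq:Hardy} holds.
The first inequality controls the number density.
Its linear dependence on $\Lambda$ will be needed in case (iii).

\begin{proposition}\label{prop:macro}
There are $\ep,C>0$ such that $\Lambda D\leq\ep$ implies $\|M-m\|_2^2\leq C\Lambda D$.
\end{proposition}

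\begin{proof}
We take $\ep\leq1$ and decrease it finitely many times. Define
\[u(x)=\Big(\int_0^\infty\frac{f(x,y)}{1+y}\,\d y\Big)^{1/2},\qquad\rho(\mu)=\Big(\int_0^\infty\frac{\e^{-y/\mu}}{1+y}\,\d y\Big)^{1/2}.\]
The function $\rho$ is an increasing diffeomorphism of $(0,\infty)$.
Since $u$ is the norm of $\sqrt f$ in $L^2(\d y/(1+y))$, Hypothesis {\bf (H$a$)} gives $\|\nabla u\|_2^2\leq D/(4a_*)$. By Poincar\'e's inequality,
\begin{equation}\label{eq:u}
\|u-\overline u\|_{H^1}^2\leq CD.
\end{equation}
By Lemma~\ref{lm:AB}, wherever $M>0$,
\begin{equation}\label{eq:local}
|u-\rho(M)|^2\leq\int_0^\infty\big(\sqrt f-\e^{-y/(2M)}\big)^2\d y\leq\frac IM,\qquad|\sqrt N-M|^2\leq I.
\end{equation}
In particular $\big|\|M\|_2-m\big|\leq\sqrt D\leq1$.
As $u^2\leq M$, we get $\overline u\leq U:=\sqrt{m+1}$.

\smallskip
\noindent{\bf Step 1:} \emph{Large values of $M$.}
Let $L\geq\max(2,m)$ satisfy $\big(\e^{-1}\log(L/2)\big)^{1/2}\geq U+2$.
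Consider a point where $M\geq L$ and $I\leq M^2/L$.
On the interval $M/L<y<M$ we have $1/(1+y)\leq L/M$, so~\eqref{eq:local} gives
\[\int_{M/L}^M\frac{(\sqrt f-\e^{-y/(2M)})^2}{1+y}\,\d y\leq\frac{LI}{M^2}\leq1.\]
On the other hand,
\[\int_{M/L}^M\frac{\e^{-y/M}}{1+y}\,\d y\geq\frac1\e\log\frac{1+M}{1+M/L}\geq\frac1\e\log\frac L2.\]
Hence $u\geq U+1\geq\overline u+1$ at this point, and $M^2\leq2N+2I\leq2N(u-\overline u)^2+2I$.
At the other points of $\{M\geq L\}$ we have $M^2\leq LI$.
From~\eqref{eq:Hardy} and~\eqref{eq:u} we conclude that
\begin{equation}\label{eq:hot}
\int_{\{M\geq L\}}M^2\leq C\Lambda D.
\end{equation}

\smallskip
\noindent{\bf Step 2:} \emph{A lower bound for $\overline u$.}
For $\ep$ small, \eqref{eq:hot} implies $\int_{\{M<L\}}M^2\geq m^2/2$.
So the set $\{m/2\leq M<L\}$ has measure at least $m^2/(4L^2)$.
On this set $u\geq\rho(m/2)-(2I/m)^{1/2}$.
With $u_0=m^2\rho(m/2)/(16L^2)$ and $\ep$ small, we obtain
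\[\overline u\geq4u_0-(2D/m)^{1/2}\geq2u_0.\]

\smallskip
\noindent{\bf Step 3:} \emph{Conclusion.}
The number $\mu=\rho^{-1}(\overline u)$ lies in the fixed compact interval $\rho^{-1}([2u_0,U])$.
Where $M<u_0^2$ we have $|u-\overline u|\geq u_0$, and so $|M-\mu|\leq C|u-\overline u|$.
Where $u_0^2\leq M<L$, we have by~\eqref{eq:local}
\[|M-\mu|\leq C|\rho(M)-\overline u|\leq C\big(\sqrt I+|u-\overline u|\big).\]
Where $M\geq L$ we have $|M-\mu|\leq CM$.
Thus $\|M-\mu\|_2^2\leq C\Lambda D$ by~\eqref{eq:u} and~\eqref{eq:hot}.
Finally $m=\|\sqrt N\|_2$, so $|\mu-m|\leq\|\mu-M\|_2+\sqrt D$.
\end{proof}

Lemma~\ref{lm:AB} degenerates where $M$ is small, and there the large values of $f$ have to be measured separately. We set
\[J=\iint\Phi(f).\]
Since $f_\infty\leq1$, we have $\Phi(f)\leq\theta(f,f_\infty)$ and $J\leq H$.

\begin{lemma}\label{lm:HJ}
We have $H\leq C\big(D+\|M-m\|_2^2+J\big)$.
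\end{lemma}

\begin{proof}
Let $h(x)=\int\theta(f,f_\infty)\,\d y=\int(f\log f-f)\,\d y+N/m+m$.
Where $M\geq m/2$, we write
\[h=\int_0^\infty\theta\big(f,\e^{-y/M}\big)\,\d y+\frac{(M-m)(N-M^2)}{mM}+\frac{(M-m)^2}m.\]
Here $|M-m|\leq M$, and $|N-M^2|\leq I+2M\sqrt I$ by Lemma~\ref{lm:AB}.
The same lemma bounds the integral by $2I/m$. So $h\leq C(I+(M-m)^2)$.

Where $M<m/2$, we use $f\log f-f\leq\Phi(f)+f\log2$ and $N\leq2M^2+2I$ to get
\[h\leq\int_0^\infty\Phi(f)\,\d y+\frac{2I}m+2m\leq\int_0^\infty\Phi(f)\,\d y+\frac{2I}m+\frac8m(M-m)^2.\]
It remains to integrate over $\Omega$.
\end{proof}

\subsection{Proof of the exponential convergence}

From now on $f$ is a solution, $\varphi=\Phi(f)$, and
\[F(t)=H(f(t))+J(t).\]
By Lemmas~\ref{lm:level} and~\ref{lm:H}, both terms are nonincreasing, and $H\leq F\leq2H$.
We first show that $F$ drops by a definite amount on every time interval on which $\Lambda$ is integrable.

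\begin{proposition}\label{prop:step}
Let $t\geq0$ and assume that $\Lambda_t:=\int_t^{t+1}\Lambda$ is finite. Then
\[F(t)-F(t+1)\geq\frac c{\Lambda_t}\min\big(1,F(t+1)\big).\]
\end{proposition}

\begin{proof}
Let $\delta>F(t)-F(t+1)$.
It suffices to find a constant $\ep'>0$ such that $\Lambda_t\delta\leq\ep'$ implies $F(t+1)\leq C\Lambda_t\delta$.
Lemmas~\ref{lm:level} and~\ref{lm:H} give
\begin{equation}\label{eq:drop}
J(t)-J(t+1)\leq\delta,\qquad\int_t^{t+1}\Big(D+\iint(M+y)\varphi\Big)\leq\delta.
\end{equation}
Hence there is $s\in[t+\frac12,t+1]$ such that
\begin{equation}\label{eq:good}
\Lambda(s)\leq4\Lambda_t,\qquad D(s)+\iint(M(s)+y)\varphi(s)\leq4\delta.
\end{equation}
For $\ep'$ small enough, Proposition~\ref{prop:macro} yields $\|M(s)-m\|_2^2\leq C\Lambda_t\delta\leq m^2/8$.
So the set $\Omega_1=\{M(s)\geq m/2\}$ has measure at least $1/2$.

We now estimate $J(s)$.
Set $\varphi_0=S_{s-t}\varphi(t)$ and $\varphi_1=\int_t^sS_{s-\tau}(f*\varphi)\,\d\tau$.
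By~\eqref{eq:level1}, the function $r=\varphi_0+\varphi_1-\varphi(s)$ is nonnegative, and by~\eqref{eq:drop}
\[\iint\varphi_1=\int_t^s\!\!\iint M\varphi\leq\delta,\qquad\iint r\leq J(t)+\delta-J(s)\leq2\delta.\]
For $y\leq1$ we have $(s-t)a(y)\geq a_*/4$.
The lower bound on the heat kernel then gives $\varphi_0(x,y)\geq c\int_\Omega\varphi_0(x',y)\,\d x'$ for these $y$.
As $\varphi_0\leq\varphi(s)+r$, it follows that
\[\frac c2\int_\Omega\int_0^1\varphi_0\leq\int_{\Omega_1}\int_0^1\varphi_0\leq\frac2m\iint M(s)\varphi(s)+\iint r\leq C\delta.\]
The sizes $y>1$ are handled by the fragmentation rate, through~\eqref{eq:good}:
\[J(s)\leq\int_\Omega\int_0^1(\varphi_0+\varphi_1)+\iint y\,\varphi(s)\leq C\delta.\]
Lemma~\ref{lm:HJ} now gives $F(t+1)\leq F(s)\leq C\Lambda_t\delta$.
\end{proof}

In case (iii) we have no a priori uniform bound on $\Lambda$.
The next lemma shows that $W$ can grow only at a speed controlled by the entropy.

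\begin{lemma}\label{lm:slow}
Assume (iii) and let $\beta=1/(5d+2)$. There is a constant $C$, which also depends on the bounds on $\fin$ and $\Nin$, such that
\[\forall n\in\mathbb N,\qquad\Lambda_n\leq C\Big(1+\sum_{j=0}^nF(j)^\beta\Big).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:level}, $f\leq K:=\max(2,\sup\fin)$.
Since $\overline M(0)\leq K+m^2$, \eqref{eq:Pbar} gives $\overline P\leq C$.
We also have $W(0)\leq C\|\Nin\|_\infty$ and $w\geq-C$.
In view of~\eqref{eq:w} and Lemma~\ref{lm:potential}(b), it is enough to prove that for $t\geq1$ and almost every $x$,
\begin{equation}\label{eq:Plower}
\overline P(t)-P(t,x)\leq C\eta^\beta\qquad\text{whenever }\eta>F(t-1).
\end{equation}
This is clear for $\eta\geq1$, so let $\eta<1$.

Where $f<f_\infty\leq1$, we have
\[-Q(f)\leq2M+y-2\int_y^\infty f\,\d y'\leq(2K+1)y.\]
Apply~\eqref{eq:Kato} to $-f$, at the level $-f_\infty(y)$ and between the times $t-\tau$ and $t$, where $0<\tau\leq1$.
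With the upper bound on the heat kernel and {\bf (H$a$)}, this gives
\[(f_\infty-f(t))_+(x,y)\leq C\Big(\frac{1+y}\tau\Big)^{d/2}\|f(t-\tau,\cdot,y)-f_\infty(y)\|_1+C\tau y.\]
Let $R\geq1$.
We use this inequality for $y\leq R$, and the bound by $f_\infty$ for $y>R$.
With $P_\infty=\int y\,af_\infty\,\d y$ and~\eqref{eq:Pinsker}, we obtain
\[P_\infty-P(t,x)\leq a^*\int_0^\infty(1+y)(f_\infty-f(t))_+\,\d y\leq C\Big(\Big(\frac R\tau\Big)^{d/2}\eta^{1/2}+\tau R^3+\frac1R\Big).\]
For $R=\eta^{-\beta}$ and $\tau=R^{-4}$, each of the three terms equals $\eta^\beta$.
Since $\overline P(t)-P_\infty\leq C\eta^{1/2}$ by~\eqref{eq:Pinsker}, we get~\eqref{eq:Plower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Existence is Proposition~\ref{prop:existence}.
By~\eqref{eq:Pinsker} and the monotonicity of $F$, it remains to show that $F(n)$ decays geometrically along the integers.

\smallskip
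\noindent{\bf Cases (i) and (ii).}
Proposition~\ref{prop:reg} gives $\Lambda_n\leq C$ for $n\geq1$. By Proposition~\ref{prop:step},
\[F(n+1)+c\min\big(1,F(n+1)\big)\leq F(n).\]
Thus $F(n)\leq1$ as soon as $n\geq2+2H(\fin)/c$, and from then on $F(n+1)\leq F(n)/(1+c)$.
The constant $c$ depends only on $\Omega$, $a$ and $m$.

\smallskip
\noindent{\bf Case (iii).}
Constants may now depend on the bounds on $\fin$ and $\Nin$, which also control $F(0)$.
Proposition~\ref{prop:step} gives
\begin{equation}\label{eq:rec}
F(n+1)\Big(1+\frac c{\Lambda_n}\Big)\leq F(n).
\end{equation}
We alternate between~\eqref{eq:rec} and Lemma~\ref{lm:slow}, as in the method of slowly growing a priori bounds~\cite{TV,DF08}.
First $\Lambda_n\leq C(1+n)$, so $F(n)\leq C(1+n)^{-\kappa}$ for some $\kappa\in(0,1)$.
Then $\Lambda_n\leq C(1+n)^{1-\kappa\beta}$, so $F(n)\leq C\exp(-cn^{\kappa\beta})$.
The series $\sum_jF(j)^\beta$ therefore converges, and $\Lambda_n\leq C$.
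A last use of~\eqref{eq:rec} gives the geometric decay.
\end{proof}

\section{About the restriction on the dimension}\label{sec:dimension}

Suppose that $a(y)$ is comparable to $1/(1+y)$.
At a local equilibrium with large $N$, the quantity $P$ is of order $\sqrt N$.
Formally, the fast reaction limit considered in~\cite{CDF2} then behaves like the fast diffusion equation $\partial_tN=\Delta\sqrt N$, which regularizes integrable data exactly when $d<4$, see~\cite{Vazquez}.
We show that the same threshold is present in~\eqref{eq:AB}.
The proof is a local mass estimate of the kind used in~\cite{HP}.

\begin{theorem}\label{th:sharp}
Let $d\geq4$ and $m>0$. Assume {\bf (H$\Omega$-H$a$)} and $a(y)\leq a^*/(1+y)$.
Then for every $t\geq0$
\[\sup\iint y\,|f(t)-f_\infty|=2m^2,\]
where the supremum is over the solutions of mass $m^2$ such that $\fin\leq1$, $\Nin$ is bounded and $H(\fin)\leq2m$.
\end{theorem}

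\begin{proof}
The upper bound is the triangle inequality.
For the lower bound, fix $x_0\in\Omega$ and let $B_r\subset\Omega$ be the ball of center $x_0$ and small radius $r$.
Take
\[\fin(x,y)=\mathbf1_{B_r}(x)\,\e^{-y/\mu},\qquad\mu=m|B_r|^{-1/2}.\]
This datum has mass $m^2$, and it satisfies $\overline M(0)\leq m$ and $H(\fin)=2m-2\mu|B_r|$.
A solution exists by Proposition~\ref{prop:existence}.
Since $P\leq a^*M$, \eqref{eq:number} gives
\[\int_0^t\!\!\int_\Omega P^2\leq(a^*)^2(m+m^2t).\]

Let $\xi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.
Set $\zeta_r(x)=\xi(\log|x-x_0|/\log r)$.
Then $\zeta_r=1$ on $B_r$, $\zeta_r=0$ outside $B_{\sqrt r}$, and $|\Delta\zeta_r|\leq C|x-x_0|^{-2}/|\log r|$.
Because $d\geq4$,
\[\|\Delta\zeta_r\|_2^2\leq\frac C{|\log r|^2}\int_r^{\sqrt r}\sigma^{d-5}\,\d\sigma\leq\frac C{|\log r|}.\]
By (S2) and the Cauchy--Schwarz inequality,
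\[\int_\Omega N(t)\zeta_r\geq m^2-a^*\sqrt{t(m+m^2t)}\,\|\Delta\zeta_r\|_2.\]
The function $N(t)-m^2$ has mean zero and $|2\zeta_r-1|\leq1$. Therefore
\[\iint y\,|f(t)-f_\infty|\geq\int_\Omega|N(t)-m^2|\geq2\int_\Omega\big(N(t)-m^2\big)\zeta_r,\]
and the lower limit of the right-hand side as $r\to0$ is at least $2m^2$.
\end{proof}

\end{document}
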